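\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts}

\def\D{{\mathbb D}}
\def\T{{\mathbb T}}
\def\R{{\mathbb R}}
\def\a{\alpha}
\def\l{\lambda}
\def\z{\zeta}
\def\bs{~\hfill\rule{7pt}{7pt}}

\newtheorem{theorem}{Theorem}
\newtheorem*{Th}{Theorem FG}

\begin{document}

\title[A short proof of a Blaschke-type condition]
{A short proof of the Favorov--Golinskii Blaschke-type condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Favorov and Golinskii found a Blaschke-type condition on the Riesz measure of a
subharmonic function in the unit disk that is majorized by a negative power of the
distance to a closed subset of the circle. We give a short proof of their theorem,
with smaller constants. We average a local inequality over a circle and add
Jensen's formula. Harmonic measure is not used, the only harmonic majorants are
constants, and the only Green's function to be estimated is that of a disk.
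\end{abstract}

\maketitle

\section{Introduction}

In \cite{fg1} Favorov and Golinskii consider subharmonic functions in the unit disk
$\D$ whose growth is governed by the distance $\rho(z)=\operatorname{dist}(z,E)$ to
a nonempty closed subset $E$ of the unit circle $\T$. Let $m$ be the normalized
Lebesgue measure on $\T$, let $x_+=\max\{x,0\}$, and set
$$
\nu_E(s)=m\{\z\in\T:\rho(\z)<s\},\qquad
I(\a,E)=\int_0^2\frac{\nu_E(s)}{s^{\a+1}}\,ds,\quad \a\in\R.
$$
Their main theorem reads as follows.

\begin{Th}
Let $q>0$, and let $v\not\equiv-\infty$ be subharmonic in $\D$, with Riesz measure
$\mu=(1/2\pi)\triangle v$. Suppose that $v\le\rho^{-q}$ in $\D$.

$(i)$ If $I(q,E)<\infty$, then $\int_\D(1-|\l|)\,d\mu(\l)$ is finite. For
$v(0)\ge0$ it is at most $1+q2^qI(q,E)$.

$(ii)$ If $I(q,E)=\infty$, while $I(\a,E)<\infty$ for some $\a<q$, then
$\int_\D(1-|\l|)\rho^{q-\a}(\l)\,d\mu(\l)$ is finite. For $v(0)\ge0$ it is less
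than $36\,(2^{-\a}+q\,90^{q-\a}I(\a,E))$.
\end{Th}

The case of a finite set $E$ and $v=\log|f|$ with $f$ analytic is due to Borichev,
Golinskii and Kupin \cite{bgk}. The difficulty lies in $(ii)$. The proof in
\cite{fg1} works in the component of $\{\rho>t\}$ containing the origin. It builds
a harmonic majorant for $v$ there, bounds the Green's function of this domain from
below through upper and lower estimates of harmonic measure, and integrates in $t$.
A streamlined form of the same scheme appears in \cite{fg3}. Amar \cite{am} takes
another route, applying Green's formula to smooth weights built on the
complementary arcs of $E$; he obtains the condition with an arbitrary
$\varepsilon>0$ added to the exponent. For more general growth restrictions see
Favorov and Radchenko \cite{fr} and Khabibullin and Tamindarova \cite{kt}.

We show that no domain adapted to $E$ is needed. Jensen's formula for the circle
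$|z|=1-t$ bounds the mass inside this circle by the mean of $v$ over it. The mass
near the circle and outside it is bounded locally, in lunes of size $t$ away from
$E$, by a constant \emph{minus} the value of $v$ at a point of the circle. When we
average the local bounds and add Jensen's, the two means of $v$ cancel. This gives
the following result, which contains Theorem FG because $8\pi<36$.

\begin{theorem}\label{t1}
Let $q$, $v$, $\mu$ be as in Theorem FG. There is a finite constant $c=c(v)\ge0$,
with $c=0$ if $v(0)\ge0$, such that
\begin{equation}\label{main1}
\int_\D(1-|\l|)\,d\mu(\l)\le 1+c+q2^qI(q,E),
\end{equation}
and, for every $\a<q$ and $p=q-\a$,
\begin{equation}\label{main2}
\int_\D(1-|\l|)\rho^p(\l)\,d\mu(\l)\le
4\pi\bigl(2^p(1+c)+q\,2^\a9^pI(\a,E)\bigr).
\end{equation}
For $c=0$ the right side of \eqref{main2} is at most
$8\pi\bigl(2^{-\a}+q\,45^pI(\a,E)\bigr)$.
\end{theorem}

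Taking $v=A^{-1}\log|f|$, we get as in \cite{fg1} a bound for the zeros $z_k$ of an
analytic function with $|f|\le\exp(A\rho^{-q})$, $A>0$, and $|f(0)|\ge1$:
$$
\sum_k(1-|z_k|)\rho^{q-\a}(z_k)\le 8\pi A\bigl(2^{-\a}+q\,45^{q-\a}I(\a,E)\bigr),
\qquad \a<q.
$$

From \cite{fg1} we keep the use of the Riesz representation, the inequality
$\rho(\z)\le2\rho(r\z)$, and the passage from a bound on $\{\rho>t\}$ to
\eqref{main2} by integration in $t$. What we replace is the proof of that bound,
and the tools of the replacement are classical. The local Blaschke condition in a
lune is recalled in \cite{fg2}. Circular means are used to control the negative
part of $v$ in \cite{am}, as is usual in Nevanlinna theory. Averages of Jensen's
formula over its center occur, for example, in \cite{gs}. Comparison with an
inscribed disk is the familiar device behind Hopf's lemma.

Section \ref{s2} recalls the standard facts we need and then gives the proof.

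\section{Proof of the main result}\label{s2}

The function $\rho$ is $1$-Lipschitz, and $1-|z|\le\rho(z)\le2$ for $|z|\le1$. We
write $B(a,t)=\{z:|z-a|<t\}$, and $G_\Omega$ for the Green's function of a bounded
domain $\Omega$. We use three textbook facts (see \cite[Chapter 3]{hk},
\cite[Chapter 4]{ran}).

\begin{enumerate}
\item[(A)] \emph{Jensen's formula.} The means $L(r)=\int_\T v(r\z)\,dm(\z)$ are
finite for $0<r<1$. With $n(s)=\mu\{|\l|\le s\}$,
$$
L(r)-L(r_0)=\int_{r_0}^r\frac{n(s)}s\,ds,\qquad 0<r_0<r<1.
$$
This also holds for $r_0=0$, provided that $L(0)=v(0)$ is finite.

\item[(B)] \emph{The Riesz representation} \cite[Theorem 4.5.4]{ran}. If $v$ is at
most a constant $M$ in a domain $\Omega\subset\D$, then $v$ is its least harmonic
majorant in $\Omega$ minus the Green potential of $\mu$. In particular,
$$
\int_\Omega G_\Omega(z,\l)\,d\mu(\l)\le M-v(z),\qquad z\in\Omega.
$$

\item[(C)] \emph{Monotonicity.} If $\Omega'\subset\Omega$, then
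$G_{\Omega'}\le G_\Omega$ on $\Omega'\times\Omega'$.
\end{enumerate}

For the unit disk, $\log(1/x)\ge(1-x^2)/2$ and $|1-\bar wz|^2\le(1+|z|)(1+|w|)$
give
$$
G_\D(z,w)=\log\left|\frac{1-\bar wz}{z-w}\right|
\ge\frac{(1-|z|^2)(1-|w|^2)}{2|1-\bar wz|^2}\ge\frac{(1-|z|)(1-|w|)}2 .
$$
After a shift and a dilation this becomes
\begin{equation}\label{disk}
G_{B(a,t)}(z,\l)\ge\frac12\Bigl(1-\frac{|z-a|}t\Bigr)\Bigl(1-\frac{|\l-a|}t\Bigr),
\qquad z,\l\in B(a,t).
\end{equation}

\bigskip

{\it Proof of Theorem \ref{t1}}. Fix $0<t<2/9$ and let $r=1-t$. By (A),
\begin{equation}\label{jensen}
\int_\D(r-|\l|)_+\,d\mu(\l)=\int_0^rn(s)\,ds\le L(r)+c.
\end{equation}
Here $c=0$ if $v(0)\ge0$ (take $r_0=0$), and $c=n(1/2)+|L(1/2)|$ otherwise (take
$r_0=1/2$).

For $\z\in\T$ we have $\rho(r\z)\ge t$ and $\rho(\z)\le\rho(r\z)+t\le2\rho(r\z)$.
Hence
\begin{equation}\label{maj}
v(r\z)\le M(\z):=2^q\bigl(\max\{2t,\rho(\z)\}\bigr)^{-q}.
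\end{equation}
Since $x^{-q}=2^{-q}+q\int_x^2s^{-q-1}ds$, Fubini's theorem gives
\begin{equation}\label{mean}
N(t):=\int_\T M\,dm=1+q2^q\int_{2t}^2\frac{\nu_E(s)}{s^{q+1}}\,ds.
\end{equation}
Thus $L(r)\le N(t)\le1+q2^qI(q,E)$, and \eqref{main1} follows from \eqref{jensen}
by monotone convergence as $t\to0$.

\medskip

We turn to \eqref{main2}. Let
$$
\Lambda=\bigl\{\l\in\D:\ \rho(\l)>9t,\ \bigl|r-|\l|\bigr|<t\bigr\},
$$
and for $\z\in\T$, $\l\in\Lambda$, with $\arg$ taken in $(-\pi,\pi]$, let
$$
k(\z,\l)=\frac12\Bigl(1-\frac{|\arg(\z/\l)|}t\Bigr)_+
\Bigl(1-\frac{\bigl|r-|\l|\bigr|}t\Bigr).
$$
The local inequality we need is
\begin{equation}\label{local}
\int_\Lambda k(\z,\l)\,d\mu(\l)\le M(\z)-v(r\z),\qquad \z\in\T.
\end{equation}

To prove it, fix $\z$. If $k(\z,\cdot)$ vanishes on $\Lambda$, then \eqref{local}
is just \eqref{maj}. Otherwise take any $\l\in\Lambda$ with $k(\z,\l)>0$, and put
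$a=r\l/|\l|$. Then
$$
|\l-a|=\bigl|r-|\l|\bigr|<t,\qquad |r\z-a|\le|\arg(\z/\l)|<t.
$$
So the disk $B(a,t)$ contains $\l$ and $r\z$. As $|a|=1-t$ and $|\z-a|<2t$, this
disk lies in the lune
$$
\Omega=\D\cap B(\z,3t),
$$
which does not depend on $\l$. By (C) and \eqref{disk},
$$
k(\z,\l)\le G_{B(a,t)}(r\z,\l)\le G_\Omega(r\z,\l).
$$
Moreover, $\rho(\z)>\rho(\l)-3t>6t$. Therefore $\rho>\rho(\z)-3t>\rho(\z)/2$ in
$\Omega$, and $v\le2^q\rho^{-q}(\z)=M(\z)$ there. Now (B) with $z=r\z$ gives
\eqref{local}.

Integrate \eqref{local} over $\T$. Since
$\frac1{2\pi}\int_{-t}^t(1-|\theta|/t)\,d\theta=\frac t{2\pi}$, we obtain
\begin{equation}\label{aver}
\frac1{4\pi}\int_\Lambda\bigl(t-\bigl|r-|\l|\bigr|\bigr)\,d\mu(\l)\le N(t)-L(r).
\end{equation}
In the sum of \eqref{jensen} and \eqref{aver} the finite number $L(r)$ cancels. The
two integrands are related by the identity
$$
1-|\l|=2(r-|\l|)_++\bigl(t-\bigl|r-|\l|\bigr|\bigr),
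$$
whose last term is nonpositive when $\rho(\l)>9t$ and $\l\notin\Lambda$. As
$2<4\pi$, we conclude that
\begin{equation}\label{tail}
\int_{\{\rho>9t\}}(1-|\l|)\,d\mu(\l)\le4\pi\bigl(N(t)+c\bigr),\qquad 0<t<2/9.
\end{equation}

It remains to integrate in $\tau=9t$. By \eqref{tail}, \eqref{mean} and Fubini's
theorem,
\begin{align*}
\int_\D(1-|\l|)\rho^p(\l)\,d\mu(\l)
&=\int_0^2p\tau^{p-1}\int_{\{\rho>\tau\}}(1-|\l|)\,d\mu(\l)\,d\tau\\
&\le4\pi\Bigl(2^p(1+c)
+q2^q\int_0^2\Bigl(\frac{9s}2\Bigr)^p\,\frac{\nu_E(s)}{s^{q+1}}\,ds\Bigr),
\end{align*}
which is \eqref{main2}.

\medskip

The last assertion is only a comparison of constants. We may assume that
$I=I(\a,E)$ is finite. An arc centered at a point of $E$ shows that
$\nu_E(s)\ge s/\pi$ for $0<s\le2$. So $\pi I\ge\int_0^2s^{-\a}ds$, whence $\a<1$
and $\pi(1-\a)I>1$. If $q\le1$, then
$$
2^p+q\,2^\a9^pI\le2\bigl(2^{-\a}+q\,9^pI\bigr).
$$
If $q>1$, then $p>1-\a$, so $\pi pI>1$. Since $e^{\pi/2}<5$,
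$$
2^p+q\,2^\a9^pI\le(\pi p+2)\,q\,9^pI\le2e^{\pi p/2}q\,9^pI\le2q\,45^pI.
$$
In both cases the assertion follows on multiplying by $4\pi$. \bs

\medskip

{\sl Remark}. The proof of \eqref{tail} uses only the monotonicity of $x^{-q}$. If
$v\le\varphi(\rho)$ for a nonincreasing function $\varphi:(0,2]\to[0,\infty)$, the
setting of \cite{fr}, then the same argument gives \eqref{tail} with
$N(t)=\int_\T\varphi(\max\{t,\rho/2\})\,dm$.

\begin{thebibliography}{99}

\bibitem{am} E.~Amar, Nevanlinna classes associated to a closed set on
$\partial\D$, arXiv:1706.03837.

\bibitem{bgk} A.~Borichev, L.~Golinskii, S.~Kupin, A Blaschke-type condition and
its application to complex Jacobi matrices, Bull. Lond. Math. Soc. {\bf 41} (2009),
117--123.

\bibitem{fg1} S.~Favorov, L.~Golinskii, A Blaschke-type condition for analytic and
subharmonic functions and application to contraction operators, Amer. Math. Soc.
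Transl. (2) {\bf 226} (2009), 37--47; arXiv:0804.3208.

\bibitem{fg2} S.~Favorov, L.~Golinskii, Blaschke-type conditions for analytic and
subharmonic functions in the unit disk: local analogs and inverse problems, Comput.
Methods Funct. Theory {\bf 12} (2012), 151--166.

\bibitem{fg3} S.~Favorov, L.~Golinskii, On a Blaschke-type condition for
subharmonic functions with two sets of singularities on the boundary,
arXiv:1901.02762.

\bibitem{fr} S.~Favorov, L.~Radchenko, On analytic and subharmonic functions in
unit disc growing near a part of the boundary, Zh. Mat. Fiz. Anal. Geom. {\bf 9}
(2013), 304--315.

\bibitem{gs} M.~Goldstein, W.~Schlag, Fine properties of the integrated density of
states and a quantitative separation property of the Dirichlet eigenvalues,
arXiv:math-ph/0501005.

\bibitem{hk} W.~K.~Hayman, P.~B.~Kennedy, {\it Subharmonic Functions}, Vol.~1,
Academic Press, London, 1976.

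\bibitem{kt} B.~Khabibullin, N.~Tamindarova, Distribution of zeros and masses for
holomorphic and subharmonic functions. I. Hadamard- and Blaschke-type conditions,
arXiv:1512.04610.

\bibitem{ran} T.~Ransford, {\it Potential Theory in the Complex Plane}, Cambridge
University Press, Cambridge, 1995.

\end{thebibliography}

\end{document}
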